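\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1.4in,right=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sphere}{\mathbb S}
\newcommand{\torus}{\mathbb T}
\newcommand{\Sc}{\textup{Sc}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}
\title[On Gromov's compactness question]{On an elementary counterexample to Gromov's compactness question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weinberger, Xie and Yu used higher index theory and surgery to answer Gromov's compactness question on positive scalar curvature in the negative. We give a short proof of their theorem. Our example is an explicit $4$-manifold, obtained by spinning an infinite connected sum of $3$-tori about a $2$-sphere. Its incomplete metrics come from an immersion into $\sphere^3$ and one curvature formula. Complete metrics of uniformly positive scalar curvature are excluded by the width inequality for over-torical bands. Products with tori give examples in all higher dimensions.
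\end{abstract}

\maketitle

\section{Introduction}

Many obstructions to uniformly positive scalar curvature on a complete manifold can already be seen on a large enough neighborhood of a compact set. Gromov asked whether all of them can \cite[Section 3.6.1]{Four}. We write $\Sc$ for scalar curvature and $N_\rho(V)$ for the set of points at distance at most $\rho$ from $V$.

\begin{question}[Gromov's compactness question]\label{q}
Consider the following property of a smooth manifold $X$.
\begin{itemize}
\item[$(\ast)$] To each compact $V\subset X$ and each $\rho>0$ there corresponds a Riemannian metric on all of $X$, not necessarily complete, for which $\Sc\geq 1$ and $N_\rho(V)$ is compact.
\end{itemize}
Does $(\ast)$ imply that $X$ carries a complete metric with $\Sc\geq1$?
\end{question}

Weinberger, Xie and Yu proved that some noncompact spin manifold satisfies $(\ast)$ and has no complete metric of uniformly positive scalar curvature \cite[Theorem 1.1]{WXY}. The purpose of this paper is to give a simpler proof of that theorem, in the following slightly stronger form.

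\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:intro}
In every dimension $n\geq4$ there is a connected noncompact smooth spin manifold that satisfies $(\ast)$, but on which no complete metric has uniformly positive scalar curvature, even outside a compact set.
\end{theorem}

Here is the example in dimension four. Let
\[ W=(\sphere^2\times[0,\infty))\,\#\,\torus^3\,\#\,\torus^3\,\#\cdots, \]
where the summands go off to infinity. The \emph{spin} $X$ of $W$ is obtained from $W\times\sphere^1$ by collapsing each circle over $\partial W$ to a point. Let $\pi\colon X\to W$ be the projection, and call the $2$-sphere $Z=\pi^{-1}(\partial W)$ the \emph{axis}. The proof has three steps.
\begin{enumerate}
\item The manifold with boundary $W$ satisfies $(\ast)$. Indeed, it immerses in a long capsule-shaped $3$-sphere so that any chosen neck between two summands becomes the cylindrical part of the capsule.
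\item Property $(\ast)$ passes from $W$ to $X$, by Proposition \ref{prop:intro} below.
\item Over the $k$-th summand lies a $3$-torus $\Sigma_k=\torus^2\times\sphere^1$. The band width inequality, applied in a cyclic cover of $X-Z$, shows that in a complete metric with $\Sc\geq1$ every $\Sigma_k$ would come within distance $7$ of the axis. This is impossible, since the axis is compact and the tori leave every compact set.
\end{enumerate}

\begin{proposition}[cf.\ Proposition \ref{prop:spin}]\label{prop:intro}
Each metric $g$ on $W$ gives rise to a metric $\widehat g$ on $X$ with $\widehat g\geq\pi^\ast g$ and $\Sc(\widehat g)\geq\Sc(g)\circ\pi$.
\end{proposition}

The closest earlier work is \cite{WXY}, which builds on Chang, Weinberger and Yu \cite{CWY}. There the manifold is produced by realizing a $\varprojlim^1$ class in locally finite $KO$-homology. The obstruction is an index in the $K$-theory of a $C^\ast$-algebra attached to an exhaustion. The incomplete metrics come from known cases of the relative Gromov--Lawson--Rosenberg conjecture, followed by surgery, extension and gluing theorems. We use none of these. Apart from textbook material, the four-dimensional example needs only the two general theorems stated in Section \ref{sec:pre}. The positive results of \cite{WXY} on $1$-tame manifolds are not treated here.

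Each step has precedents. Step (1) is a version of the connected sum construction of Gromov and Lawson \cite{GL80}. Wiemeler \cite{Wiemeler} showed that a circle action with a fixed component of codimension two yields positive scalar curvature on a closed manifold, and step (2) is an explicit instance of the same effect. Its metric is modeled on the Euclidean Schwarzschild metric with a free profile function, as in Brill and Horowitz \cite{BH}. Step (3) uses immersed bands in the way introduced by Gromov \cite[Sections 2--4]{Metric}. Obstructions whose supports escape to infinity in the complement of a fixed compact set were proposed in \cite[Section 4.7]{Four} and established in general by Chow \cite{Chow}. Ours is of that kind, though we derive it directly. What is new here is the manifold $X$, and the observation that such an obstruction is compatible with $(\ast)$.

Section \ref{sec:pre} states the results that we quote. Section \ref{sec:neg} constructs $X$ and carries out the three steps.

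\section{Preliminaries}\label{sec:pre}

An \emph{open} manifold is a connected noncompact manifold without boundary. Orientable $3$-manifolds are parallelizable, and an open parallelizable $m$-manifold immerses smoothly in $\mathbb R^m$ \cite{Hirsch}. This gives our first tool.

\begin{theorem}[{\cite{Whitehead, Hirsch}}]\label{thm:imm}
Every open orientable $3$-manifold immerses smoothly in $\mathbb R^3$, and hence in $\sphere^3$.
\end{theorem}

We shall combine it with the disk theorem: two smooth embeddings of the closed $3$-ball in $\sphere^3$ differ by a diffeomorphism of $\sphere^3$, possibly reversing orientation \cite[Chapter 8, Section 3]{HirschBook}.

The second tool is Gromov's inequality for over-torical bands, which goes back to \cite[Section 12]{GL83}.

\begin{theorem}[{\cite[Section 2]{Metric}, \cite[Section 5]{Zeidler}}]\label{thm:band}
Let $B$ be a compact connected oriented Riemannian $n$-manifold with $\Sc\geq1$, whose boundary is divided into two unions of components $\partial_-B$ and $\partial_+B$. Assume that $n\leq7$ or that $B$ is spin. If there is a continuous map $B\to[-1,1]\times\torus^{n-1}$ of nonzero degree sending $\partial_\pm B$ to $\{\pm1\}\times\torus^{n-1}$, then
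\[ \dist(\partial_-B,\partial_+B)\leq 2\pi\sqrt{(n-1)/n}<8. \]
\end{theorem}

The case $n=4$, proved in \cite{Metric} with minimal hypersurfaces, suffices for our four-dimensional example. The spin case \cite{Zeidler} is needed only for the products in dimensions $n\geq8$.

Finally, for a metric $g=dt^2+h_t$, let $A=\frac12h_t^{-1}\partial_th_t$ be the shape operator of the level sets of $t$, and let $H=\operatorname{tr}A$. The Gauss and Riccati equations give
\begin{equation}\label{eq:gauss}
\Sc(g)=\Sc(h_t)-\big(2\partial_tH+H^2+|A|^2\big).
\end{equation}

\section{A negative answer to Gromov's compactness question}\label{sec:neg}

Write $\torus^3=(\mathbb R/\mathbb Z)\times\torus^2$. Fix a small closed ball $D\subset\torus^3$ that misses the torus $\{0\}\times\torus^2$ and some circle $(\mathbb R/\mathbb Z)\times\{\mathrm{pt}\}$. Let $Y$ be obtained from $\sphere^2\times\mathbb R$ by forming, for every $k\geq1$, a connected sum with a copy of $\torus^3$ inside the slab $\sphere^2\times(2k-1,2k)$. In each copy we use the ball $D$. Choose a smooth function $u\colon Y\to\mathbb R$ that equals the $\mathbb R$-coordinate outside the modified slabs and maps the $k$-th of them into $(2k-1,2k)$. Then $u$ is proper and $0$ is a regular value.

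\begin{definition}\label{def:X}
Put $W=\{u\geq0\}\subset Y$ and
\[ X=\{(y,z)\in Y\times\mathbb C : |z|^2=u(y)\}. \]
Let $\pi\colon X\to W$ be the projection, $Z=\pi^{-1}(\partial W)$ and $U=X-Z$.
\end{definition}

The set $X$ is a regular level set of $|z|^2-u$ in the parallelizable manifold $Y\times\mathbb C$. It is therefore a stably parallelizable $4$-manifold without boundary, and in particular it is spin. The map $\pi$ is proper and onto. The angle $\theta=\arg z$ identifies the dense open set $U$ with $(W-\partial W)\times\sphere^1$. Thus $X$ is connected and noncompact, and $Z$ is compact.

We begin with the metrics on $W$.

\begin{lemma}\label{lm:neck}
For every compact $K\subset W$ and every $\rho>0$, there is a metric $g$ on $W$ such that $\Sc(g)\geq1$ and $N_\rho(K)$ is compact.
\end{lemma}

\begin{proof}
Choose $k\geq 1$ with $u<2k$ on $K$. Write $Y=Y_-\cup C\cup Y_+$, where
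\[ Y_-=\{u\leq2k\},\qquad C=\sphere^2\times[2k,2k+1],\qquad Y_+=\{u\geq2k+1\}. \]
Cap off $C$ with two balls to obtain a $3$-sphere $S=D_-\cup C\cup D_+$. Give $S$ a metric $g_S$ with $\Sc\geq1$ in which $C$ is the product of a round sphere and an interval of length greater than $\rho$. To get one, use on each cap the metric $dr^2+\alpha(r)^2g_{\sphere^2}$, where $\alpha$ is concave, equals $\sin r$ near $r=0$, and is a positive constant near the boundary. Its scalar curvature $-4\alpha''/\alpha+2(1-\alpha'^2)/\alpha^2$ is positive. Rescale the caps so that $\Sc\geq1$, and join them by a long cylinder.

By Theorem \ref{thm:imm}, the open manifold $Y_-\cup C\cup D_+$ has an immersion $\varphi_-$ into $S$. After precomposing with a diffeomorphism that shrinks the ball $C\cup D_+$, we may assume that $\varphi_-$ embeds this ball. After postcomposing with a diffeomorphism of $S$ given by the disk theorem, we may assume that $\varphi_-$ is the identity on $C\cup D_+$. In the same way, $D_-\cup C\cup Y_+$ has an immersion $\varphi_+$ into $S$ that is the identity on $D_-\cup C$.

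The two maps agree on $C$. So $\varphi_-|_{Y_-\cup C}$ and $\varphi_+|_{C\cup Y_+}$ define an immersion $\varphi\colon Y\to S$ that is the identity on $C$. Let $g$ be the restriction of $\varphi^\ast g_S$ to $W$. Then $\Sc(g)\geq1$. Every path from $K$ to $Y_+$ crosses $C$, so $N_\rho(K)$ is a closed subset of the compact set $u^{-1}([0,2k+1])$.
\end{proof}

Next we pass from $W$ to $X$. The product of $g$ with a circle has the same scalar curvature as $g$, so the only task is to close up the circles along the axis.

\begin{proposition}\label{prop:spin}
For every metric $g$ on $W$ there is a smooth metric $\widehat g$ on $X$ such that $\widehat g\geq\pi^\ast g$ and $\Sc(\widehat g)\geq\Sc(g)\circ\pi$.
\end{proposition}

\begin{proof}
Since $\partial W$ is compact, it has a collar $\partial W\times[0,\delta_0]$ on which $g=dt^2+h_t$. Let $A$ and $H$ be as in \eqref{eq:gauss}, and let $c$ be an upper bound for $|H|$ and $|\Sc(h_t)-\Sc(g)|$ on the collar. Choose $0<\delta<\delta_0$ so small that
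\begin{equation}\label{eq:delta}
x^4-2x^3-2cx^2-c\geq0\qquad\text{for all }x\geq1/\delta.
\end{equation}
Put
\[ \psi(t)=\exp\Big(\frac1\delta-\frac1{\delta-t}\Big)\ \text{ for }0\leq t<\delta,\qquad \psi(t)=0\ \text{ for }t\geq\delta, \]
and $F=1-\psi$. Then $F$ is smooth, $F(0)=0$, $F'(0)=\delta^{-2}$, and $0<F\leq1$ for $t>0$. Define $\widehat g$ on $U$ by
\[ \widehat g=F^{-1}dt^2+h_t+4\delta^4F\,d\theta^2 \]
over the collar, and by $\widehat g=g+4\delta^4d\theta^2$ elsewhere. Clearly $\widehat g\geq\pi^\ast g$.

We check that $\widehat g$ extends smoothly across $Z$. The function $t/u$ is smooth and positive on the collar. Hence $w=z\sqrt{t/u}$ and the projection to $\partial W$ identify a neighborhood of $Z$ with the product of $\partial W$ and a disk, and $w=\sqrt t\,e^{i\theta}$. Write $F(t)=\delta^{-2}t\,v(t)$, where $v$ is smooth and positive and $v(0)=1$. Since $|dw|^2=dt^2/4t+t\,d\theta^2$, we have
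\[ \widehat g=h_t+4\delta^2v\,|dw|^2+\delta^2\,\frac{1-v^2}{t\,v}\,dt^2,\qquad t=|w|^2. \]
The last coefficient is a smooth function of $t$ because $v(0)=1$. So $\widehat g$ is smooth, and along $Z$ it equals the positive definite form $h_0+4\delta^2|dw|^2$.

It remains to estimate the scalar curvature where $0<t<\delta$, since both inequalities then extend to $Z$ by continuity. For $\widehat g$, the level sets of $t$ have scalar curvature $\Sc(h_t)$, unit normal $\sqrt F\,\partial_t$, and shape operator $\sqrt F\,\big(A\oplus\frac{F'}{2F}\big)$. Applying \eqref{eq:gauss} first to $\widehat g$ and then to $g$, we obtain
\begin{align*}
\Sc(\widehat g)&=\Sc(h_t)-F\big(2\partial_tH+H^2+|A|^2\big)-2HF'-F''\\
&=\Sc(g)+\psi''+2H\psi'+\big(\Sc(h_t)-\Sc(g)\big)\psi.
\end{align*}
With $x=1/(\delta-t)$ we have $\psi'=-x^2\psi$ and $\psi''=(x^4-2x^3)\psi$. Therefore \eqref{eq:delta} gives
\[ \Sc(\widehat g)-\Sc(g)\geq(x^4-2x^3-2cx^2-c)\,\psi\geq0. \qedhere \]
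\end{proof}

We turn to complete metrics.

\begin{proposition}\label{prop:obs}
No complete metric on $X$ satisfies $\Sc\geq1$ outside a compact set.
\end{proposition}

\begin{proof}
Suppose that a complete metric has $\Sc\geq1$ outside a compact set $K$. We may assume $Z\subset K$. We shall construct a band that violates Theorem \ref{thm:band}.

Let $q_k\colon Y\to\torus^3$ be a smooth map that is the identity on the $k$-th summand $\torus^3-D$ and sends the rest of $Y$ into $D$. Its product with the identity of $\sphere^1$ gives a map
\[ (a,b)\colon U\longrightarrow(\mathbb R/\mathbb Z)\times(\torus^2\times\sphere^1)=(\mathbb R/\mathbb Z)\times\torus^3. \]
The set $\Sigma_k=a^{-1}(0)$ is a $3$-torus lying over the $k$-th summand. The map $(a,b)$ takes a neighborhood of $\Sigma_k$ diffeomorphically onto a neighborhood of $\{0\}\times\torus^3$. By completeness $N_7(K)$ is compact, so we can fix $k$ so large that $\Sigma_k$ misses it. Then $P=N_7(\Sigma_k)$ is a compact subset of $U$ on which $\Sc\geq1$.

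Consider the infinite cyclic cover
\[ \widetilde U=\{(p,\tau)\in U\times\mathbb R : a(p)=\tau \bmod 1\} \]
with the lifted metric. It is connected, because $a$ has degree one on a circle in the $k$-th summand. The hypersurface $\widetilde\Sigma=\{\tau=0\}$ is a copy of $\Sigma_k$, and it separates $\{\tau<0\}$ from $\{\tau>0\}$. Hence the signed distance
\[ s=\operatorname{sign}(\tau)\,\dist(\,\cdot\,,\widetilde\Sigma) \]
is $1$-Lipschitz on $\widetilde U$. A path of length less than $7$ starting on $\widetilde\Sigma$ projects into $P$, and along it $|\tau|\leq7\max_P|da|$. So $\{|s|<7\}$ lies in a compact subset of $\widetilde U$ on which $\Sc\geq1$.

Choose a smooth function $\sigma$ on $\widetilde U$ with $|\sigma-s|<1$, and regular values $r_-\in(-6,-5)$ and $r_+\in(5,6)$ of $\sigma$. Let $B$ be the component of $\sigma^{-1}([r_-,r_+])$ that contains $\widetilde\Sigma$, and put $\partial_\pm B=B\cap\sigma^{-1}(r_\pm)$. As $B$ is closed in $\widetilde U$ and contained in $\{|s|<7\}$, it is a compact orientable manifold with $\Sc\geq1$. We have $\pm s>4$ on $\partial_\pm B$. It follows that
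\[ \dist(\partial_-B,\partial_+B)\geq8, \]
and that $\pm\lambda\tau\geq1$ on $\partial_\pm B$ for some constant $\lambda>0$. The map
\[ B\to[-1,1]\times\torus^3,\qquad (p,\tau)\mapsto\big(\max\{-1,\min\{1,\lambda\tau\}\},\,b(p)\big), \]
sends $\partial_\pm B$ to $\{\pm1\}\times\torus^3$. A point of $\{0\}\times\torus^3$ has exactly one preimage, near which the map is a diffeomorphism. So the degree is $\pm1$, and in particular both $\partial_\pm B$ are nonempty. This contradicts Theorem \ref{thm:band}.
\end{proof}

Theorem \ref{thm:intro} now follows.

\begin{theorem}\label{thm:main}
For $n\geq4$, let $M=X\times\torus^{n-4}$. Then $M$ is a connected noncompact spin manifold with the following properties.
\begin{enumerate}
\item For every compact $V\subset M$ and every $\rho>0$, there is an incomplete metric on $M$ such that $\Sc\geq1$ and $N_\rho(V)$ is compact.
\item No complete metric on $M$ has uniformly positive scalar curvature outside a compact set.
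\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=4$. Part (2) follows from Proposition \ref{prop:obs} by rescaling. For part (1), let $g$ be the metric given by Lemma \ref{lm:neck} for $K=\pi(V)$, and let $\widehat g$ be the metric given by Proposition \ref{prop:spin}. Then $\Sc(\widehat g)\geq1$. Since $\pi$ does not increase lengths, $N_\rho(V)$ is a closed subset of $\pi^{-1}(N_\rho(K))$, which is compact because $\pi$ is proper. By part (2), $\widehat g$ is incomplete.

For $n>4$, the products of these metrics with a flat metric on $\torus^{n-4}$ give part (1). For part (2), repeat the proof of Proposition \ref{prop:obs} with $U\times\torus^{n-4}$ in place of $U$ and with $b\times\mathrm{id}$, which takes values in $\torus^{n-1}$, in place of $b$. The resulting band immerses in $M$ in codimension zero, so it is spin and Theorem \ref{thm:band} applies.
\end{proof}

\begin{remark}
The map $b$ involves the angle $\theta$, which does not extend across the axis. Thus the band argument only constrains those tori $\Sigma_k$ that are far from $Z$. Completeness forces all but finitely many of them to be far from $Z$. Property $(\ast)$ does not: for given $V$ and $\rho$, the finitely many tori before the long neck may stay near the axis, and the others lie beyond the neck, where the metric is allowed to be incomplete.
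\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} D.~Brill and G.~T.~Horowitz, \emph{Negative energy in string theory}, Phys. Lett. B \textbf{262} (1991), 437--443.

\bibitem{CWY} S.~Chang, S.~Weinberger and G.~Yu, \emph{Positive scalar curvature and a new index theory for noncompact manifolds}, J. Geom. Phys. \textbf{149} (2020), 103575.

\bibitem{Chow} T.-K.~A.~Chow, \emph{Nonexistence of complete metrics with uniformly positive scalar curvature}, arXiv:2609.10442.

\bibitem{Metric} M.~Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem{Four} M.~Gromov, \emph{Four lectures on scalar curvature}, in: Perspectives in Scalar Curvature, Vol.~1, World Scientific, 2023, 1--514; arXiv:1908.10612.

\bibitem{GL80} M.~Gromov and H.~B.~Lawson, Jr., \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. (2) \textbf{111} (1980), 423--434.

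\bibitem{GL83} M.~Gromov and H.~B.~Lawson, Jr., \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{58} (1983), 83--196.

\bibitem{Hirsch} M.~W.~Hirsch, \emph{On imbedding differentiable manifolds in Euclidean space}, Ann. of Math. (2) \textbf{73} (1961), 566--571.

\bibitem{HirschBook} M.~W.~Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{WXY} S.~Weinberger, Z.~Xie and G.~Yu, \emph{On Gromov's compactness question regarding positive scalar curvature}, Ann. K-Theory \textbf{9} (2024), no.~4; arXiv:2112.13897.

\bibitem{Whitehead} J.~H.~C.~Whitehead, \emph{The immersion of an open $3$-manifold in Euclidean $3$-space}, Proc. London Math. Soc. (3) \textbf{11} (1961), 81--90.

\bibitem{Wiemeler} M.~Wiemeler, \emph{Circle actions and scalar curvature}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2939--2966.

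\bibitem{Zeidler} R.~Zeidler, \emph{Width, largeness and index theory}, SIGMA \textbf{16} (2020), 127.

\end{thebibliography}

\end{document}
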